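\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\da}{^{\dagger}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{The Vacuum Of Gauge Theory On The Fuzzy Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum of $U(1)$ gauge theory on the fuzzy torus in $2+1$ dimensions
is determined at weak coupling $\lambda$, with proofs and with error
bounds uniform in the matrix size $N$. At large $N$ every rational value
$2\pi a/q$ of $\theta$ is surrounded by an interval in which the fuzzy
torus collapses and open Wilson lines condense. Its half width is
asymptotic to $\sqrt{\lambda\Delta_q}$, where $\Delta_q$ is a lattice
Casimir energy. At small fixed $\lambda$ there is a first order
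transition at each end.

For $\theta=2\pi/N$ the collapse takes place at
$\lambda N^2=4\pi^2/\Delta_1\approx41.2$. We find the limit of the vacuum
energy however $N$ and $\theta$ vary as $\lambda\to0$. We also show that
for a dense $G_\delta$ set of irrational $\theta/2\pi$, translation
symmetry is broken at arbitrarily weak couplings.
\end{abstract}

\section{The Fuzzy Torus}

Our subject is the ground state of the Hamiltonian gauge theory that
Bigatti \cite{B} formulated on the fuzzy torus. The theory belongs to the
family constructed in \cite{AMNS}, and is the twisted Eguchi--Kawai model
\cite{GO} with continuous time. In \cite{B} the weak coupling vacuum is
found by minimizing the plaquette, and the continuum is approached by
sending $N\to\infty$. The first step is correct at fixed $N$, but not
uniformly in $N$. We will find what replaces it.

An instability has long been expected. Zero point energy attracts the
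eigenvalues of the links \cite{BHN}, and Van Raamsdonk \cite{VR} argued
that it makes non-commutative space clump. Guralnik, Helling, Landsteiner
and Lopez \cite{GHLL} found tachyons on the torus at one loop, and noted
the role of very well approximable $\theta$. Simulations of four
dimensional models show the symmetry breaking \cite{BNSV,TV,AHHI}. Its
scaling with $N$ was estimated in \cite{TV,AHHI} by weighing the action of
a collapsed background against fluctuations. In $2+1$ dimensions a
Diophantine criterion for stability was obtained in \cite{GGO,CG} by
matching the one loop self energy to a confining string; see also
\cite{HTU}.

These results rest on perturbation theory, simulation or estimates of
orders of magnitude. We take from them the idea of comparing backgrounds
of different flux. What is new here is the exact weak coupling phase
boundary, together with a non-perturbative proof that no other state does
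better.

Let $\theta=2\pi p/N$, where $p$ need not be prime to $N$. Take $V$ to be
the $N\times N$ clock matrix and $U$ the $p$-th power of the shift, so
that $UV=e^{i\theta}VU$. We call this a clock--shift pair of flux
$\theta$. The links, dressed with shifts, are two unitary matrices $X,Y$
(the script letters of \cite{B}). Gauge transformations conjugate both.
Put $\tau=\Tr/N$, $\|A\|^2=\tau(A\da A)$ and
\begin{equation}
W=XYX\da Y\da,\quad R=e^{-i\theta}W,\quad F=\frac{R-R\da}{2i},\quad
\varphi=\|R-1\|\ge\|F\| .
\end{equation}
With unit lattice spacing and $\lambda=g^2$, the Lagrangian of \cite{B} is
$(N^2/\lambda)(\|\dot X\|^2+\|\dot Y\|^2-\varphi^2)$ up to a constant. The
Hamiltonian is $N^2h$, where
\begin{equation}
h=-\frac{\lambda}{4N^3}\nabla^2+\frac{\varphi^2}{\lambda}.
\end{equation}
Here $\nabla$ refers to the displacements $X\to e^{iA_1}X$,
$Y\to e^{iA_2}Y$ with metric $\Tr(A_1^2+A_2^2)$. The ground state of $h$
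on $U(N)^2$ is unique and positive, hence gauge invariant. Trial states
therefore need not be gauge invariant. We write $E$ for the lowest
eigenvalue and $\vev{\cdot}$ for the vacuum expectation value. Throughout,
$0<\lambda\le1$, and $C$ denotes constants independent of
$N,\theta,\lambda$.

A lattice path $\gamma$ defines a word $w_\gamma$ in $X^{\pm1},Y^{\pm1}$.
For an open path, $\tau(w_\gamma)$ is the gauge invariant Fourier mode of
the Wilson line \cite{IIKK,B}. Our order parameters are
\begin{equation}
x_n=\vev{|\tau(w_n)|^2},\qquad w_n=X^{n_1}Y^{n_2},\qquad n\in\Z^2 .
\end{equation}
Translations of the fuzzy torus multiply $X,Y$ by phases, up to a gauge
transformation. A nonzero large $N$ limit of $x_n$, $n\ne0$, signals the
breaking of this symmetry, which is the center symmetry of the reduced
model.

The answer will be expressed through the zero point energy per site of a
$q\times q$ lattice,
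\begin{equation}
e_q=\frac1{q^2}\sum_{k\in(2\pi\Z_q/q)^2}
\sqrt{\sin^2\tfrac{k_1}2+\sin^2\tfrac{k_2}2},\qquad
\Delta_q=e_\infty-e_q .
\end{equation}
Here $e_1=0$, $e_2=(2+\sqrt2)/4$, and the limiting integral is
$e_\infty\approx0.958$. The main result, proved in Section 5, is
\begin{equation}\label{main}
E=e_\infty-\max_{a/q}\Big[\Delta_q-\frac{(\theta-2\pi a/q)^2}{\lambda}\Big]_+
+O\Big(\lambda^{1/8}+\frac1{N\sqrt\lambda}\Big).
\end{equation}
The maximum runs over fractions in lowest terms, and $[t]_+=\max(t,0)$.
For a given fraction we abbreviate
\begin{equation}
\delta=\theta-2\pi a/q,\qquad s=\delta^2/\lambda .
\end{equation}

It is useful to write these constants as sums over paths. Expand
$\sqrt{1-t}=1-\sum_{j\ge1}\beta_jt^j$. The $\beta_j$ are positive, sum to
one, and are comparable to $j^{-3/2}$. Let $P_j(n)$ be the probability
that a simple random walk on $\Z^2$ is at $n$ after $j$ steps, and set
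$c_n=\sum_j\beta_jP_j(n)$. Taking $t=(\cos k_1+\cos k_2)/2$ gives
\begin{equation}
e_\infty=1-c_0,\qquad \Delta_q=\sum_{n\in q\Z^2\setminus0}c_n .
\end{equation}
The standard local limit theorem and Gaussian upper bound for $P_j$ show
that $c_n$ is comparable to $|n|^{-3}$, where $|n|=\max|n_\mu|$. Hence
\begin{equation}\label{tail}
\sum_{|n|>Q}c_n\le C/Q,\qquad C^{-1}q^{-3}\le\Delta_q\le Cq^{-3}.
\end{equation}

\section{Fluctuations Around A Background}

Let $S$ and $T$ denote conjugation by $X$ and by $Y$. To first order in a
displacement $A=(A_1,A_2)$, the plaquette changes by
\begin{equation}\label{dW}
dW=i\,[A_1W+(SA_2)W-W(TA_1)-WA_2].
\end{equation}
This suggests the lattice curl
\begin{equation}
DA=(1-T)A_1-(1-S)A_2,\qquad DD\da=4(1-M),
\end{equation}
where $M=(S+S\da+T+T\da)/4$. Write $\Sp$ for the trace of an operator
acting on matrices or pairs of matrices. Conjugation by $w$ has trace
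$|\Tr w|^2$. The zero point energy of a background is therefore
\begin{equation}\label{Z}
Z=\frac1{N^2}\Sp\sqrt{1-M}
=1-\sum_{j\ge1}\beta_j4^{-j}\sum_{|\gamma|=j}|\tau(w_\gamma)|^2 ,
\end{equation}
where the inner sum is over the $j$ step paths from the origin.

A word of length $j$ ending at $n$ is brought to the form $w_n$, up to a
phase, by at most $j^2$ exchanges of adjacent letters. Each costs
$\varphi$ in norm. Since
$\sum_j\beta_j\min(1,2j^2\varphi)\le C\varphi^{1/4}$, we have for every
$X,Y$
\begin{equation}\label{Zopen}
Z=e_\infty-\sum_{n\ne0}c_n|\tau(w_n)|^2+O(\varphi^{1/4}).
\end{equation}
Thus every open Wilson line lowers the zero point energy.

\begin{lemma}
Suppose the background $X_0,Y_0$ satisfies
$\|W_0-e^{i\theta}\|_{\rm op}\le K\sqrt\lambda$. Then
$E\le\varphi_0^2/\lambda+Z_0+C_K\lambda^{1/4}$.
\end{lemma}

To prove this we use the Cayley coordinates
\begin{equation}
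X=\frac{1+iA_1/2}{1-iA_1/2}X_0,\qquad Y=\frac{1+iA_2/2}{1-iA_2/2}Y_0 .
\end{equation}
They cover $U(N)^2$ up to a null set. The displacement $X\to e^{itH}X$
becomes $\dot A_1=(1-iA_1/2)H(1+iA_1/2)$, and Haar measure is proportional
to $\prod_\mu\det(1+A_\mu^2/4)^{-N}dA_\mu$. With $D$ evaluated at the
background, let $\Omega=(D\da D+\sqrt\lambda)^{1/2}$, so that
$\lambda^{1/4}\le\Omega\le3$. Our trial state is
\begin{equation}
\psi=\exp\Big(-\frac N\lambda\sum_\mu\Tr A_\mu(\Omega A)_\mu\Big)
\prod_\mu\det(1+A_\mu^2/4)^{N/2}.
\end{equation}
Because of its Gaussian decay it extends by zero to an $H^1$ function on
the group.

In this state $A$ is exactly Gaussian, with covariance
$\lambda\Omega^{-1}/4N$. Both $A$ and $\Omega A$ have covariance at most
$\ell^2/N$, where $\ell=\lambda^{3/8}$. A centered Gaussian Hermitian
matrix $G$ with such a covariance is the conditional expectation of a GUE
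matrix. By Jensen's inequality the mean of $\tau(G^{2m})$ is at most
$C_m\ell^{2m}$, uniformly in $N$. All products below are estimated by this
bound and H\"older's inequality.

The gradient of the trial state is
\begin{equation}
\nabla_\mu\log\psi=-\frac{2N}\lambda(1+iA_\mu/2)(\Omega A)_\mu(1-iA_\mu/2)
+\frac N4A_\mu ,
\end{equation}
so the kinetic term is $\Sp\Omega/4N^2+O(\ell)$. The Cayley transform of a
real number $t$ differs from $1+it$ by at most $t^2/2$. Then \eqref{dW}
gives
\begin{equation}
W-e^{i\theta}=(W_0-e^{i\theta})+ie^{i\theta}DA+\text{remainder}.
\end{equation}
The remainder has mean square norm
$O(\ell^4+\lambda\ell^2)=O(\lambda^{3/2})$. The first two terms have mean
square norm $O(\lambda)$, and their cross term averages to zero. The
potential term is thus
$\varphi_0^2/\lambda+\Sp(D\da D\,\Omega^{-1})/4N^2+O(\lambda^{1/4})$.
Finally $D\da D$ and $DD\da$ have the same nonzero eigenvalues, so
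\begin{equation}
\frac{\Sp(\Omega+D\da D\,\Omega^{-1})}{4N^2}\le\frac{\Sp\Omega}{2N^2}
\le Z_0+\lambda^{1/4}.
\end{equation}
This proves the lemma.

The first example is the fuzzy torus itself, a clock--shift pair of flux
$\theta$. It has $\varphi_0=0$, and every closed loop has
$|\tau(w_\gamma)|=1$. By \eqref{Z}, $Z_0\le e_\infty$, and so
\begin{equation}\label{up1}
E\le e_\infty+C\lambda^{1/4},\qquad \vev{\varphi^2}\le C\lambda .
\end{equation}

The second example is a collapsed background. Suppose $s\le1$. If $q$
divides $N$, take $N/q$ identical copies of the $q\times q$ pair of flux
$2\pi a/q$. Then $\varphi_0\le|\delta|$ and $Z_0=e_q$.

For general $N$, first assume $q\le\lambda^{-1/2}\le N/2$. Choose
$N_1\equiv N$ mod $q$ with $\lambda^{-1/2}\le N_1\le2\lambda^{-1/2}$. Fill
$N-N_1$ dimensions with the copies just described. Fill the rest with a
clock--shift pair whose flux is within $\pi/N_1$ of $\theta$. Then
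$\varphi_0^2\le\delta^2+\pi^2/NN_1$, and paths ending in $q\Z^2$ have
$|\tau(w_\gamma)|^2\ge1-4N_1/N$. The lemma gives
\begin{equation}\label{up2}
E\le e_\infty-[\Delta_q-s]_++C\lambda^{1/4}+\frac C{N\sqrt\lambda},
\end{equation}
where the last term is absent if $q$ divides $N$. In the cases left out
($s>1$, $q>\lambda^{-1/2}$ or $N\sqrt\lambda<2$), this follows from
\eqref{up1} and \eqref{tail}. So \eqref{up2} holds for every fraction.

\section{A Lower Bound On The Energy}

For a lower bound we cannot assume a background. Simon \cite{Si} bounded
Yang--Mills quantum mechanics below by the zero point energy of its
transverse oscillators, and positivity is used systematically in the
matrix bootstrap \cite{HHK}. We need a version that has the sharp constant
and also retains the classical energy of the flux.

For a real function $\psi$ and a smooth vector field $v$, expand
$\int|\nabla\psi+(2N/\lambda)v\psi|^2\ge0$ and integrate by parts. The
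result is the operator inequality
\begin{equation}\label{hardy}
h\ge\frac{\operatorname{div}v}{2N^2}
+\frac{\varphi^2-\|v_1\|^2-\|v_2\|^2}\lambda .
\end{equation}
Now evaluate $D$ and $M$ at the running point $X,Y$, and choose
\begin{equation}
v=\tfrac12D\da(1+\eta-M)^{-1/2}F,\qquad \eta=\lambda^{1/4}.
\end{equation}
Since $DD\da=4(1-M)$,
\begin{equation}
\|F\|^2-\|v_1\|^2-\|v_2\|^2=B,\qquad
B:=\tau(F\,\Pi F),\quad \Pi:=\frac\eta{1+\eta-M}.
\end{equation}
Note that $0\le B\le\varphi^2$. One may think of $B$ as the energy in the
long wavelength part of the field strength.

To compute the divergence, expand the inverse square root in powers of
$M$. This gives $v_\mu=\sum_wg_{\mu w}\,wFw\da$, a sum over words with
numerical coefficients satisfying
$\sum_w|g_{\mu w}|(1+|w|)\le C\eta^{-3/2}$. For an orthonormal basis
$t_\alpha$ of Hermitian matrices we have
$\sum_\alpha\Tr(t_\alpha Pt_\alpha P')=\Tr P\,\Tr P'$. There are three
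kinds of terms.

When the derivative acts on a letter of $w$ or $w\da$, one of $P,P'$ is
unitary and the other is $F$ multiplied by unitaries. Such a term is at
most $N^2\varphi$. When it acts on $F$, eq.~\eqref{dW} shows that
$dF=DA$ plus terms containing a factor $R-1$ or $R\da-1$. Those terms obey
the same bound. The remaining contribution is
$\frac12\Sp[D\da(1+\eta-M)^{-1/2}D]$. Using
$t/\sqrt{t+\eta}\ge\sqrt t-\sqrt\eta$, we obtain
\begin{equation}
\frac{\operatorname{div}v}{2N^2}
=\frac1{N^2}\Sp\frac{1-M}{\sqrt{1+\eta-M}}+O(\eta^{-3/2}\varphi)
\ge Z-\sqrt\eta-C\eta^{-3/2}\varphi .
\end{equation}

Take the vacuum expectation value of \eqref{hardy} and insert
\eqref{Zopen}. By \eqref{up1}, each of $\sqrt\eta$,
$\eta^{-3/2}\vev\varphi$ and $\vev{\varphi^{1/4}}$ is $O(\lambda^{1/8})$.
Thus
\begin{equation}\label{low}
E\ge e_\infty+\frac{\vev B}\lambda-\sum_{n\ne0}c_nx_n-C\lambda^{1/8}.
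\end{equation}

\section{Open Wilson Lines}

The last sum in \eqref{low} is the energy gained by condensing Wilson
lines. We now show that the term $B$ pays for it.

Let $k=n_2>0$. From $XYX\da=e^{i\theta}RY$ and cyclicity of the trace,
\begin{equation}
e^{-ik\theta}\tau(w_n)=\tau\big(X^{n_1}(RY)^k\big).
\end{equation}
Write $(RY)^k-Y^k=\sum_{l=0}^{k-1}Y^l(R-1)Y(RY)^{k-1-l}$. Each term has
norm $\varphi$, so
\begin{equation}\label{ward1}
|e^{ik\theta}-1|\,|\tau(w_n)|\le k\varphi .
\end{equation}
To go one order further, replace the remaining factors $R$ by $1$ and use
$R-1=iF-\frac12(R-1)\da(R-1)$. The Schwarz inequality bounds the errors:
\begin{equation}\label{ward2}
\Big|(e^{-ik\theta}-1)\tau(w_n)-i\sum_{l=0}^{k-1}\tau(Fu_l)\Big|
\le\frac{k^2\varphi^2}2,\qquad u_l=Y^{k-l}X^{n_1}Y^l .
\end{equation}
Negative $n_2$ is covered by complex conjugation. The same statements with
$n_1$ in place of $n_2$ follow by exchanging $X$ and $Y$, which reverses
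the signs of $\theta$ and $F$.

Set $Q=\lambda^{-1/8}$, and call $a/q$ \emph{admissible} if
\begin{equation}
q\le2Q,\qquad|\delta|\le\pi/qQ .
\end{equation}
Dirichlet's theorem provides an admissible fraction for every $\theta$. A
fixed fraction is admissible for small $\lambda$ whenever $s$ stays
bounded. For the rest of this section $a/q$ is admissible.

Consider first $n\notin q\Z^2$ with $|n|\le Q$. For some $\mu$, the angle
$n_\mu\theta$ is at distance at least $\pi/q$ from $2\pi\Z$. Then
\eqref{ward1} gives $|\tau(w_n)|\le Q^2\varphi$, so that
$x_n\le C\lambda^{1/2}$. Together with \eqref{tail},
\begin{equation}\label{nonres}
\sum_{n\notin q\Z^2}c_nx_n\le C\lambda^{1/8}.
\end{equation}

Next consider $n\in q\Z^2$ with $0<|n|\le Q$, say with $k=n_2>0$. The
words $u_l$ are almost covariantly constant: $\|(S-1)u_l\|$ and
$\|(T-1)u_l\|$ are at most $Q(|\delta|+\varphi)$. We have
$\Pi^{-1}=1+(1-M)/\eta$ and
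\begin{equation}\label{dir}
4\tau(u\da(1-M)u)=\|(S-1)u\|^2+\|(T-1)u\|^2 .
\end{equation}
The Schwarz inequality therefore gives
\begin{equation}
|\tau(Fu_l)|\le\sqrt B\;\tau(u_l\da\Pi^{-1}u_l)^{1/2}
\le\sqrt B+Q\varphi(|\delta|+\varphi)/\sqrt\eta .
\end{equation}
Insert this in \eqref{ward2} and multiply by $|\tau(w_n)|/k$. Because
$k|\delta|\le\pi$, eq.~\eqref{ward1} implies
$|\delta||\tau(w_n)|\le\pi\varphi/2$. All the errors are then at most
$CQ\varphi^2/\sqrt\eta$, and their mean is $O(\lambda^{3/4})$. It follows
that
\begin{equation}\label{cs}
t\,x_n\le\sqrt{\vev B\,x_n}+C\lambda^{3/4}\qquad
\text{for }\ 0\le t\le\tfrac2k\sin\tfrac{k|\delta|}2 .
\end{equation}

Let $\sigma=\min(s,2\Delta_q)$ and choose
$t=\frac2k\sin(k\sqrt{\lambda\sigma}/2)$. Then $t\le\sqrt{2\lambda}$ and
$t^2\ge\lambda\sigma-CQ^2\lambda^2$. Multiply \eqref{cs} by $2t$ and use
$2t\sqrt{\vev Bx_n}\le\vev B+t^2x_n$. We find
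\begin{equation}
\vev B/\lambda\ge\sigma x_n-C\lambda^{1/4}.
\end{equation}
For $|n|>Q$ we use only $\vev B/\lambda\ge\sigma x_n-\sigma$. Now average
over $n\in q\Z^2\setminus0$ with weights $c_n/\Delta_q$, and call the
average of $x_n$ simply $\bar x$. Since $\sigma\le2\Delta_q$, the long
lines contribute an error at most $C/Q$. Combining with \eqref{low} and
\eqref{nonres},
\begin{equation}\label{key}
E\ge e_\infty+(\sigma-\Delta_q)\,\bar x-C\lambda^{1/8},\qquad
0\le\bar x\le1 .
\end{equation}
The cost and the gain are both linear in $\bar x$. This is why the
condensate is all or nothing.

\section{Rational Theta}

We can now put the two bounds together.

\begin{theorem}
Let $\theta\in2\pi\Z/N$ and let $a/q$ be admissible. Put
$\epsilon=\lambda^{1/8}$ if $q$ divides $N$, and
$\epsilon=\lambda^{1/8}+1/(N\sqrt\lambda)$ otherwise. Then
\begin{equation}\label{thm}
-C\lambda^{1/8}\le E-e_\infty+[\Delta_q-s]_+\le C\epsilon .
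\end{equation}
If $s<\Delta_q$, exactly the lines ending in $q\Z^2$ condense, in the
sense that
\begin{equation}\label{in}
\sum_{n\ne0}c_n\,|x_n-\mathbf 1_{q\Z^2}(n)|\le\frac{C\epsilon}{1-s/\Delta_q}.
\end{equation}
If $s>\Delta_q$, then
\begin{equation}\label{out}
\sum_{n\ne0}c_nx_n\le\frac{C\lambda^{1/8}}{\min(1,\,s/\Delta_q-1)} .
\end{equation}
\end{theorem}

Indeed, \eqref{thm} is \eqref{key} together with \eqref{up2}. For
$s<\Delta_q$ the same two inequalities give
$(\Delta_q-s)(1-\bar x)\le C\epsilon$. For $s>\Delta_q$, eqs.~\eqref{key}
and \eqref{up1} give $(\sigma-\Delta_q)\bar x\le C\lambda^{1/8}$. Adding
\eqref{nonres} yields \eqref{in} and \eqref{out}. Since \eqref{up2} holds
for all fractions, \eqref{main} follows as well.

The simplest example is $\theta=2\pi/N$, the case on which most of
\cite{B} is based. Let $\lambda\to0$ with
$\lambda N^2\to\kappa\in(0,\infty]$, and take $a/q=0/1$. Then
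\begin{equation}
E\to\min\Big(e_\infty,\frac{4\pi^2}\kappa\Big),\qquad
\kappa_c=\frac{4\pi^2}{e_\infty}\approx41.2 .
\end{equation}
For every $n\neq0$, $x_n\to0$ if $\kappa<\kappa_c$, and $x_n\to1$ if
$\kappa>\kappa_c$. In the second case
$\vev{\|X-\tau(X)\|^2}=1-x_{(1,0)}\to0$, and likewise for $Y$. The torus
has shrunk to a point. In particular the links in the hopping term for
fundamental matter can no longer be replaced by clock and shift matrices.

As a second example, let $N\to\infty$ first, with $p/N\to\alpha$
irrational. Suppose that $|\alpha-a/q|\le q^{-14}$ for infinitely many
fractions. Such $\alpha$ form a dense $G_\delta$ set which contains the
Liouville numbers. For each of these fractions take $\lambda=q^{-49/2}$.
For large $q$ the fraction is admissible, and
$s=O(q^{-7/2})\ll\Delta_q$. By \eqref{in},
\begin{equation}
\liminf_{N\to\infty}x_{(q,0)}\ge1-Cq^{-1/16}.
\end{equation}
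On the other hand \eqref{ward1} shows that each fixed $x_{(q,0)}$ tends to
zero when $\lambda$ is lowered further. An infinite sequence of
condensates therefore forms and melts as $\lambda\to0$. An irrational
limit of $p/N$ is not enough to protect the fuzzy torus.

The error terms limit what can be concluded. At a given $\lambda$ the
theorem resolves denominators $q\ll\lambda^{-1/24}$, and we do not claim
that this exponent is optimal. In particular it does not decide whether
the golden ratio twist of \cite{CG,HTU} preserves the symmetry at every
coupling.

\section{The Order Of The Transition}

Theorem 1 leaves room for a rapid crossover at fixed $\lambda$. To exclude
it we need to understand partly collapsed states.

Fix $a/q$. For a probability measure $\rho$ on the two-torus, let
$\hat\rho(n)=\int e^{in\cdot z}d\rho(z)$ and
\begin{equation}
I(\rho)=\sum_{n\ne0}c_{qn}|\hat\rho(n)|^2,\qquad
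J(\rho)=\sup_u\Big(2\bar u-\int u^2d\rho\Big).
\end{equation}
The supremum is over real trigonometric polynomials, and $\bar u$ is the
mean for normalized Lebesgue measure. We have $J\ge1$, and
$J=\int\rho^{-1}$ for a smooth positive density. With the convention
$0\cdot\infty=0$, define
\begin{equation}
\Phi(f,\rho)=f^2J(\rho)-2fd+d^2-I(\rho).
\end{equation}
By \eqref{low} and \eqref{nonres}, when $a/q$ is admissible,
\begin{equation}\label{calF}
E\ge e_\infty+\vev{\mathcal F}-C\lambda^{1/8},\qquad
\mathcal F=\frac B\lambda-\sum_{n\ne0}c_{qn}|\tau(w_{qn})|^2\ge-1 .
\end{equation}

\begin{lemma}
Take a sequence of configurations with $\lambda\to0$,
$\delta/\sqrt\lambda\to d$ and $\varphi\le K\sqrt\lambda$. Along a
subsequence, $(\tau(F)+\delta)/\sqrt\lambda\to f$ and
$\tau(w_{qn})\to\hat\rho(n)$ for some $f$ and $\rho$. Along that
subsequence $\liminf\mathcal F\ge\Phi(f,\rho)$.
\end{lemma}

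To see this, note that $X^q$ and $Y^q$ commute with $X$ and $Y$ up to
$O(\sqrt\lambda)$ in norm. Subsequential limits of $\tau(w_{qn})$ thus
form a positive definite function on $\Z^2$, and Bochner's theorem
supplies $\rho$. For $n\ne0$, eq.~\eqref{ward2} reduces to
$\tau(Fw_{qn})=-\delta\,\tau(w_{qn})+O(\lambda)$. For a real trigonometric
polynomial $g$, put $\tilde g=\sum g_nw_{qn}$. Then
\begin{equation}
\frac{\tau(F\tilde g)}{\sqrt\lambda}\to f\bar g-d\int g\,d\rho,\qquad
\tau(\tilde g\da\Pi^{-1}\tilde g)\to\int g^2d\rho ,
\end{equation}
where the second limit uses \eqref{dir} and $\lambda/\eta\to0$.
Completing the square gives
\begin{equation}
B/\lambda\ge2\operatorname{Re}\tau(F\tilde g)/\sqrt\lambda
-\tau(\tilde g\da\Pi^{-1}\tilde g).
\end{equation}
For $g=fu-d$ the right side tends to
$f^2(2\bar u-\int u^2d\rho)-2fd+d^2$. Taking the supremum over $u$ proves
the lemma.

The event $\varphi>K\sqrt\lambda$ has vacuum probability at most $C/K^2$,
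and $\mathcal F\ge-1$. A lower bound from Lemma 2 that is independent of
$K$ therefore carries over to $\liminf\vev{\mathcal F}$.

We also need one inequality. Let $y=\sup_{n\ne0}|\hat\rho(n)|$. Use
multiples of $u=1-2\mu\cos(n\cdot z-\arg\hat\rho(n))$ in the definition of
$J$. They give $1/J\le1-4\mu|\hat\rho(n)|+2\mu^2(1+y)$. Optimizing over
$\mu$ and $n$,
\begin{equation}\label{J}
\frac1J\le1-\frac{2y^2}{1+y}\le1-y^2,\qquad I\le\Delta_qy^2 .
\end{equation}

The operator $h$ makes sense for all real $\theta$, and
$|\partial E/\partial\theta|\le2/\lambda$. Hence $E$ has uniform limits
$e(\theta)$ along subsequences $N\to\infty$. They can be computed from the
nearest values $\theta_N\in2\pi\Z/N$. The function $e-\theta^2/\lambda$ is
concave, so a point where $e$ is not differentiable is a jump of its
derivative.

\begin{theorem}
Fix $a/q$ and $\xi>0$. For all sufficiently small $\lambda$, every such
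limit $e(\theta)$ has a jump in its derivative at some $\theta$ with
$|\delta/\sqrt\lambda-\sqrt{\Delta_q}|<\xi$. The same holds with
$-\sqrt{\Delta_q}$ in place of $\sqrt{\Delta_q}$.
\end{theorem}

The argument is of the forbidden value type \cite{KS}, and the two signs
are treated alike. Suppose that $e$ is differentiable on the first
interval for a sequence $\lambda\to0$. Regard it as a function of
$d=\delta/\sqrt\lambda$. By Theorem 1 it equals
$e_\infty+\min(0,d^2-\Delta_q)+O(\lambda^{1/8})$. Apply the mean value
theorem to intervals of length $\lambda^{1/16}$ on either side of
$\sqrt{\Delta_q}$. The slope takes the values $2\sqrt{\Delta_q}+o(1)$ and
$o(1)$. By Darboux's theorem there is a point $d=\sqrt{\Delta_q}+o(1)$
where the slope equals $d$, that is, $e'(\theta)=\delta/\lambda$.

At this point $\tau(F)\to-\delta/2$ in probability as $N\to\infty$. For
suppose that $\tau(F)>-\delta/2+2\zeta$, with $\zeta>0$, has probability
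bounded below along a subsequence. Multiply the vacuum by a smooth cutoff
$\chi(\tau(F))$ that equals one on this event and vanishes for
$\tau(F)\le-\delta/2+\zeta$. The energy rises by
$\lambda\vev{|\nabla\chi|^2}/(4N^3\vev{\chi^2})$, which tends to zero.
Changing $\theta$ to $\theta+t$ increases $\varphi^2$ by at most
$-2\tau(F)\sin t+t^2$. Using the cut off state at $\theta+t$ with
$t\downarrow0$, we get $e'(\theta)\le(\delta-2\zeta)/\lambda$, a
contradiction. Deviations of the other sign are excluded with $t<0$.

Now choose $N$ large enough for each $\lambda$ and apply Lemma 2. We have
$d^2\to\Delta_q$ and $f=d/2$, so
\begin{equation}
\Phi=\tfrac14\Delta_qJ-I\ge\Delta_q\big(\tfrac14J-y^2\big).
\end{equation}
The weaker bound on $J$ in \eqref{J} makes the last bracket at least
$(1-2y^2)^2/(4-4y^2)$. This vanishes only at $y^2=1/2$, where the stronger
bound is strictly better. So $\Phi$ is bounded below by a positive
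constant. Then \eqref{calF} contradicts \eqref{up1}, and the theorem is
proved.

It is instructive to compare with perturbation theory. Near the uniform
density, $\Phi(d,\rho)=\sum_{n\ne0}(d^2-c_{qn})|\hat\rho(n)|^2+\cdots$. A
negative mode, the counterpart of the tachyon of \cite{GHLL}, appears only
when $d^2<\max_{n\neq0} c_{qn}$. By the fourfold symmetry of the lattice
this maximum is less than $\Delta_q/4$. The true transition pre-empts the
tachyon by more than a factor of four in the coupling.

\section{The Double Scaling Limit}

One regime is not covered by \eqref{main}. If $q$ does not divide $N$ and
$\lambda N^2$ stays finite, the flux cannot lock to $2\pi a/q$. The
obstruction is the winding number of almost commuting unitaries \cite{EL}.

\begin{theorem}
Fix $a/q$ and an integer $j$. Let $N\to\infty$ with $pq-aN=j$ and
$\lambda N^2\to\kappa\in(0,\infty)$. Put $\nu=2\pi/(q\sqrt\kappa)$ and
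$d=\nu j$. Then
\begin{equation}
\lim E=e_\infty+\inf_{j'\in j+q\Z}\ \inf_\rho\ \Phi(\nu j',\rho).
\end{equation}
\end{theorem}

For the lower bound, let $e^{i\omega_l}$ with $|\omega_l|\le\pi$ be the
eigenvalues of $e^{-2\pi ia/q}W$. Since $\det W=1$, we have
$\sum\omega_l=2\pi j'/q$ with $j'\in j+q\Z$. If
$\varphi\le K\sqrt\lambda$, then
\begin{equation}
\tau(F)+\delta=\frac1N\sum_l\sin(\omega_l-\delta)+\delta
=\frac{2\pi j'}{qN}+O(\lambda).
\end{equation}
So $f=\nu j'$ in Lemma 2, and \eqref{calF} gives the bound.

For the upper bound, the value $j'=0$ occurs only if $q$ divides $N$. Its
infimum $d^2-\Delta_q$ is reached by the collapsed background of
Section 2. Let $j'\ne0$. The functional $J$ is a supremum of affine
functions and is translation invariant, so it does not increase under
convolution. We may therefore assume that $\rho$ is smooth and positive.
By Moser's theorem \cite{Mo}, it is the image of Lebesgue measure under a
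diffeomorphism $z\mapsto z+q\alpha(z)$ with $\alpha$ smooth and periodic.
After a $C^1$ approximation, $\alpha_1$ and $\alpha_2$ are trigonometric
polynomials. The Jacobian
\begin{equation}
\mathcal J=1+q(\partial_1\alpha_1+\partial_2\alpha_2)+q^2\{\alpha_1,\alpha_2\},
\end{equation}
where $\{\alpha_1,\alpha_2\}=\partial_1\alpha_1\partial_2\alpha_2
-\partial_2\alpha_1\partial_1\alpha_2$, satisfies $\int\mathcal J=1$ and
$\int\mathcal J^2=J(\rho)$.

Put $\phi=2\pi j'/qN$. The flux $\theta'=2\pi a/q+\phi$ lies in
$2\pi\Z/N$, so there is a clock--shift pair $U,V$ with this flux. Write
$\tilde g=\sum g_nU^{qn_1}V^{qn_2}$. Since $j'\ne0$, we have
$\tau(\tilde g)=\bar g$ for a fixed polynomial $g$ and large $N$. Let
$A_\mu$ be the Hermitian part of $\tilde\alpha_\mu$, and take
$X_0=e^{iA_1}U$, $Y_0=e^{iA_2}V$. Then
\begin{equation}
W_0=e^{i\theta'}e^{iA_1}e^{iUA_2U\da}e^{-iVA_1V\da}e^{-iA_2}.
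\end{equation}
Up to $O(N^{-2})$ in operator norm, the relation $UV=e^{i\theta'}VU$ gives
\begin{gather}
UA_2U\da=A_2+q\phi\,\widetilde{\partial_2\alpha_2},\qquad
VA_1V\da=A_1-q\phi\,\widetilde{\partial_1\alpha_1},\notag\\
[A_1,A_2]=-iq^2\phi\,\widetilde{\{\alpha_1,\alpha_2\}} .
\end{gather}
Each further commutator costs another factor $1/N$. Hence
\begin{equation}
W_0-e^{i\theta}=ie^{i\theta}(\phi\tilde{\mathcal J}-\delta)+O(N^{-2}),
\end{equation}
and $\varphi_0^2/\lambda\to f^2J(\rho)-2fd+d^2$ with $f=\nu j'$. Also
$w_{qn}=e^{iqn\cdot A}U^{qn_1}V^{qn_2}+O(1/N)$. Expanding the exponential
shows that $\tau(w_{qn})\to\hat\rho(n)$. Lemma 1 and \eqref{Zopen} now
give $\limsup E\le e_\infty+\Phi(f,\rho)$, which completes the proof.

An example is the sequence of odd $N$ with $p=(N-1)/2$, proposed in
\cite{B} for the continuum limit. Here $a/q=1/2$ and $j=-1$. Since
$J\ge1$, the best odd value of $j'$ is $-1$, and
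\begin{equation}
\lim E=e_\infty+\inf_\rho\Big[\frac{\pi^2}\kappa\big(J(\rho)-1\big)-I(\rho)\Big].
\end{equation}
The energy keeps its fuzzy torus value exactly for
\begin{equation}
\kappa\le\kappa_*=\pi^2\inf_{I(\rho)>0}\frac{J(\rho)-1}{I(\rho)} .
\end{equation}
For $\kappa>\kappa_*$, eq.~\eqref{low} forces $\sum_{n\ne0}c_nx_n$ to stay
away from zero. From \eqref{J} we have $I\le\Delta_2(J-1)$. An equal
mixture of Lebesgue measure and a point mass has $J\le2$ and
$I=\Delta_2/4$. Thus $\pi^2/\Delta_2\le\kappa_*\le4\pi^2/\Delta_2$, or
$94<\kappa_*<378$.

Finally, Theorems 1 and 3 exhaust the weak coupling limits. Take any
sequence $(N,p,\lambda)$ with $\lambda\to0$, and pass to subsequences as
needed. If the maximum in \eqref{main} tends to zero, then
$E\to e_\infty$ by \eqref{thm} and \eqref{up1}. Otherwise the maximum is
attained at a fixed fraction, with
$s=4\pi^2j^2/(q^2\lambda N^2)\le1$ and $j=pq-aN$. If $j=0$, then $q$
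divides $N$ and Theorem 1 gives the limit. It also does so if
$\lambda N^2\to\infty$. In the remaining case $j$ is a fixed nonzero
integer and $\lambda N^2$ has a finite positive limit, which is the
situation of Theorem 3.

\end{document}
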